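\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nz}{\mathcal{N}}
\newcommand{\rmd}{\mathrm{d}}

\title{Global contractivity for Langevin dynamics with distribution-dependent forces from a single Euler step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schuh's theorem that second-order Langevin dynamics, with or without a weak interaction of McKean--Vlasov type, contract an $L^1$ Wasserstein distance at an explicit dimension-free rate. The forces need not be gradients, and multi-well potentials are allowed. The proof constructs no coupled process. It bounds the right derivative of the Wasserstein distance by one Euler step started from an optimal coupling, so that only two Gaussian vectors have to be coupled. The same estimate yields uniform in time propagation of chaos. The assumptions are those of the original theorem, the metric is given in closed form, and all constants are at least as good.

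\medskip\noindent
\textbf{\textit{Key words:}} Langevin dynamics, mirror coupling, Wasserstein distance, propagation of chaos.

\noindent
\textbf{\textit{Mathematics Subject Classification:}} 60H10, 60J60, 82C31.
\end{abstract}

\section{Introduction}

Let $\gamma,u>0$, and let $b:\R^d\to\R^d$ and $\tilde b:\R^{2d}\to\R^d$ be Lipschitz continuous. This paper concerns the nonlinear Langevin equation
\begin{equation}\label{eq:MV}
\begin{cases}
\rmd\bar X_t=\bar Y_t\,\rmd t,\\
\rmd\bar Y_t=\big(ub(\bar X_t)+u\int\tilde b(\bar X_t,x)\,\bar\mu_t^x(\rmd x)-\gamma\bar Y_t\big)\rmd t+\sqrt{2\gamma u}\,\rmd B_t,
\end{cases}
\end{equation}
where $B$ is a Brownian motion in $\R^d$ and $\bar\mu_t^x$ is the law of $\bar X_t$. The choice $\tilde b\equiv0$ gives the classical Langevin dynamics. We also consider the particle system
\begin{equation}\label{eq:particles}
\begin{cases}
\rmd X^i_t=Y^i_t\,\rmd t,\\
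\rmd Y^i_t=\big(ub(X^i_t)+\frac uN\sum_{j=1}^N\tilde b(X^i_t,X^j_t)-\gamma Y^i_t\big)\rmd t+\sqrt{2\gamma u}\,\rmd B^i_t,\qquad 1\le i\le N,
\end{cases}
\end{equation}
with independent Brownian motions $B^i$. Both equations are well posed by Picard iteration \cite{Sz91,Me96}. Since the noise is additive, a finite first moment of the initial law is enough. If the initial law has a finite $p$-th moment, $p\in\{1,2\}$, then so does the supremum of the solution over any bounded time interval.

The long-time behaviour of \eqref{eq:MV} can be studied by hypocoercivity \cite{Vi09a} or by couplings. Synchronous coupling covers forces close to linear ones \cite{BGM10}. For non-convex potentials, Eberle, Guillin and Zimmer \cite{EGZ19} combined it with reflection coupling \cite{LR86} and a concave distance function \cite{Eb16}. Their method was extended to nonlinear equations in \cite{KRTY20,GLM22}. These works use a Lyapunov function, and their rates depend on the dimension. Schuh \cite{Sc24} removed the Lyapunov function by gluing a norm for small distances to a norm for large distances. She obtained a metric $\rho$, equivalent to the Euclidean one, such that any two solutions of \eqref{eq:MV} satisfy
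\begin{equation}\label{eq:intro}
\W_\rho(\bar\mu_t,\bar\nu_t)\le e^{-\bar ct}\,\W_\rho(\bar\mu_0,\bar\nu_0)\qquad\text{for all }t\ge0,
\end{equation}
with an explicit $\bar c>0$ that does not depend on $d$.

Her result has been carried over to L\'evy noise \cite{LWZ24} and to numerical schemes \cite{SW24}. Monmarch\'e and Wang \cite[Appendix A]{MW23} reach a $\W_1$ estimate with lighter calculations, through a cost of quadratic growth and a limiting procedure. They still couple the processes by a mixture of reflection and synchronous coupling, and they apply the result to forces whose nonlinear part has a small Lipschitz constant at large distances. Forcillo and Porretta \cite{FP26} replace the coupling by a maximum principle for viscosity solutions, and obtain estimates weighted by a Lyapunov function.

Much of the work in \cite{Sc24} comes from the coupled process. Reflection has to be switched off on a linear subspace and at large distances, which would make the process sticky. One therefore introduces cut-off functions, solves an approximating equation on $\R^{4d}$, applies It\^o's formula to a non-smooth function of its solution, estimates the errors in the cut-off layers and passes to the limit. These steps are then repeated for the particle system.

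Our main observation is that none of this is needed. To prove \eqref{eq:intro} it suffices to bound the right derivative of $t\mapsto\W_\rho(\bar\mu_t,\bar\nu_t)$, and for that we may start afresh from an optimal coupling at each time. Up to an error $o(h)$, the dynamics on $[t,t+h]$ is one Euler step. The rule for coupling its Gaussian increments may be any measurable function of the starting points, so it can switch abruptly and needs no cut-off. We use the mirror coupling stopped on meeting. It makes the noisy part of the distance a martingale, so Jensen's inequality supplies the bound required by Fatou's lemma. What remains is a Taylor expansion in one variable.

Two further simplifications follow. The estimate at large distances becomes deterministic, which leaves enough room to replace the implicit radii and the iterated integrals of \cite{Sc24} by one explicit radius and a Gaussian integral. Moreover, a single proposition covers the classical dynamics, the nonlinear dynamics and the particle system.

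Several ingredients are taken from earlier work, although we prove all the estimates that we use. The norm $s$ below comes from \cite{EGZ19}. The norm $r$, the computation of its drift and the gluing by a minimum come from \cite{Sc24}, where the gluing idea is attributed to Eberle. Measuring contraction over one step is the viewpoint of coarse Ricci curvature \cite{Ol09}, and Euler schemes of fixed step size are coupled in \cite{EM19,SW24}. Derivatives of Wasserstein distances between the marginals of Markov processes are studied by duality in \cite{ACJ18}. The passage to propagation of chaos follows the pattern of \cite{Sz91,DEGZ20}.

\paragraph{Notation:}
$\mathcal P_p$ is the set of probability measures with a finite $p$-th moment. For a metric $\rho$, we write $\W_\rho(\mu,\nu)$ for the infimum of $\E\rho(U,U')$ over all $U\sim\mu$, $U'\sim\nu$, and $\W_1$ if $\rho$ is Euclidean. If $\rho$ is equivalent to the Euclidean metric, the infimum is attained and $(\mathcal P_1,\W_\rho)$ is a complete metric space \cite[Theorems 4.1 and 6.18]{Vi09b}. The upper right Dini derivative is denoted by $\rmd^+/\rmd t$.

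\paragraph{Outline of the paper:}
Sections~\ref{sec:classical} and~\ref{sec:nonlinear} state the contraction theorems. Section~\ref{sec:metric} defines the metric and the coupling, and Section~\ref{sec:chaos} states the propagation of chaos bound. The proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app}, on which they do not depend, compares our constants with those of \cite{Sc24} and shows that the argument also applies to the metric used there.

\section{Contraction for the classical dynamics}\label{sec:classical}

\subsection{Framework}

The hypotheses on the external force and on the friction are those of \cite{Sc24}.

\begin{assumption}\label{ass:b}
We have $b(x)=-Kx+g(x)$. The matrix $K$ is symmetric, with smallest eigenvalue $\kappa>0$ and largest eigenvalue $L_K$. The map $g$ is $L_g$-Lipschitz with $L_g>0$, and for some $R\ge0$,
\[
(g(x)-g(x'))\cdot(x-x')\le0\qquad\text{whenever }|x-x'|\ge R.
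\]
Furthermore, $2uL_g^2<\kappa\gamma^2$.
\end{assumption}

Put $L=L_K+L_g$, $a=u\gamma^{-2}$ and $\tau=\min(1/8,\,a\kappa/2-a^2L_g^2)>0$. For $R>0$ let
\begin{equation}\label{eq:eta}
S^2=1+\frac{(1+2\tau+3aL)^2}{4a\kappa+(1-2\tau)^2},\qquad
\Lambda_0=\frac{aLL_gS^2R^2}{4\tau},\qquad
\eta=\frac{aL}{2(1+aL)}\,e^{-\Lambda_0},
\end{equation}
with $S>0$. For $R=0$ let $S=\eta=1$. The rate and the prefactor are
\begin{equation}\label{eq:cM}
c=\frac{\gamma\tau\eta}{2S},\qquad M=\frac{\Gamma_1\Gamma_2}{\eta},\qquad\text{where }\ 
\Gamma_1=\max(\gamma+2Lu/\gamma,1),\quad\Gamma_2=\max\big(\sqrt{2/(\kappa u)},2\big).
\end{equation}
None of these constants depends on $d$.

\subsection{A global contraction result}

\begin{theorem}\label{thm:classical}
Let Assumption~\ref{ass:b} hold and let $\tilde b\equiv0$. Let $\mu_t,\nu_t$ be the laws of two solutions of \eqref{eq:MV} with $\mu_0,\nu_0\in\mathcal P_1$. Then, for the metric $\rho$ in \eqref{eq:rho} and all $t\ge0$,
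\[
\W_\rho(\mu_t,\nu_t)\le e^{-ct}\,\W_\rho(\mu_0,\nu_0)\qquad\text{and}\qquad
\W_1(\mu_t,\nu_t)\le Me^{-ct}\,\W_1(\mu_0,\nu_0).
\]
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_contr}.
\end{proof}

\section{Contraction for the dynamics of McKean--Vlasov type}\label{sec:nonlinear}

\begin{assumption}\label{ass:tb}
The interaction force $\tilde b$ is $\tilde L$-Lipschitz, with $\tilde L\le\frac18\gamma\tau\eta\sqrt{\kappa/u}$.
\end{assumption}

\begin{theorem}\label{thm:nonlinear}
Let Assumptions~\ref{ass:b} and~\ref{ass:tb} hold. Let $\bar\mu_t,\bar\nu_t$ be the laws of two solutions of \eqref{eq:MV} with $\bar\mu_0,\bar\nu_0\in\mathcal P_1$. Then, for all $t\ge0$,
\[
\W_\rho(\bar\mu_t,\bar\nu_t)\le e^{-ct/2}\,\W_\rho(\bar\mu_0,\bar\nu_0)\qquad\text{and}\qquad
\W_1(\bar\mu_t,\bar\nu_t)\le Me^{-ct/2}\,\W_1(\bar\mu_0,\bar\nu_0).
\]
Equation \eqref{eq:MV} has exactly one invariant law $\bar\mu_\infty$ in $\mathcal P_1$. It lies in $\mathcal P_2$, and $\W_1(\bar\mu_t,\bar\mu_\infty)\to0$.
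\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_contr}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:classical} and~\ref{thm:nonlinear} correspond to Theorems 5 and 12 of \cite{Sc24}. For all values of the parameters, our rate is at least hers, our prefactor is at most hers, and Assumption~\ref{ass:tb} follows from her condition on $\tilde L$. Our metric differs from hers when $R>0$, but her metric is contracted at her rate as well. All of this is proved in Proposition~\ref{prop:compare}. We do not revisit her separate results on strongly convex potentials and on unconfined dynamics, which use only synchronous coupling.
\end{remark}

\section{Metric and coupling}\label{sec:metric}

The process $u^{-1/2}(\gamma\bar X_{t/\gamma},\bar Y_{t/\gamma})$ solves \eqref{eq:MV} with $\gamma=u=1$ and with forces $\sqrt a\,b(\sqrt a\,\cdot)$ and $\sqrt a\,\tilde b(\sqrt a\,\cdot)$. The same applies to \eqref{eq:particles}. This change of variables multiplies $K,L_g,\tilde L$ by $a$, divides $R$ by $\sqrt a$ and divides $c$ by $\gamma$. It preserves both assumptions and the numbers $\tau,S,\Lambda_0,\eta$. \emph{In all constructions and proofs we therefore take $\gamma=u=1$}, unless we refer to the original variables.

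\subsection{The metric}

Write $\zeta=(z,w)\in\R^{2d}$ for the difference of two states, and put $q=z+w$ and $\theta=1-2\tau$. Define two norms $r,s$, a function $\varrho$ and a set $\Nz$ of small distances by
\begin{gather}
r(\zeta)^2=z\cdot Kz+\tfrac12|\theta z+w|^2+\tfrac12|w|^2,\qquad s(\zeta)=\alpha|z|+|q|,\label{eq:norms}\\
\varrho=f\big(\min\{s,\,D+\epsilon r\}\big),\qquad\Nz=\{s<D+\epsilon r\}.\label{eq:varrho}
\end{gather}
For $R>0$ we choose
\begin{equation}\label{eq:param}
\alpha=\frac{3L}2,\qquad\epsilon=\frac L{2(1+L)},\qquad D=\frac{SR}2\sqrt{\frac{L_g}\tau},\qquad
f(t)=\int_0^te^{-L\min(v,2D)^2/4}\,\rmd v.
\end{equation}
Thus $\inf f'=e^{-LD^2}=e^{-\Lambda_0}$ and $\eta=\epsilon\inf f'$. For $R=0$ we choose $\alpha=\sqrt{1+L_K}$, $\epsilon=1$, $D=0$ and $f(t)=t$. By \eqref{eq:rq} below, this simply means $\varrho=r$ and $\Nz=\emptyset$. The coupling argument uses only the following properties.

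\begin{itemize}
\item[(H)] We have $\alpha,\epsilon>0$, $\epsilon r\le s$ and $D\ge0$, with $D>0$ if $R>0$. The function $f\in\mathcal C^1[0,\infty)$ is concave, with $f(0)=0$ and $0<\inf f'\le\sup f'\le1$. It is smooth on an interval $[0,R_1)$ that contains $s(\Nz)$.
\end{itemize}

\begin{lemma}\label{lem:metric}
Under {\rm(H)}, $\varrho(\zeta-\zeta')$ is a metric equivalent to the Euclidean one, and $\varrho(0,w)\le|w|$. Our choice of parameters satisfies {\rm(H)}, and
\begin{equation}\label{eq:sandwich}
\eta r\le\varrho\le Sr,\qquad\varrho\le(1+2L)|z|+|w|.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=\min\{s,D+\epsilon r\}$, so that $\epsilon r\le n\le s$. If $n=s$ at both $\zeta$ and $\zeta'$, then $n(\zeta)+n(\zeta')\ge s(\zeta+\zeta')$. Otherwise $n(\zeta)+n(\zeta')\ge D+\epsilon r(\zeta+\zeta')$. Hence $n$ is subadditive, and so is $\varrho$ by concavity of $f$. Together with $(\inf f')\epsilon r\le\varrho\le s$, this proves the first claim.

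Splitting $\zeta=(z,-z)+(0,q)$ gives
\begin{equation}\label{eq:rq}
r\le\sqrt{1+L_K}\,|z|+|q|.
\end{equation}
For $R=0$ the remaining claims follow from this and from $r\le r(z,0)+r(0,w)$. For $R>0$, \eqref{eq:rq} yields
\begin{equation}\label{eq:eps}
2\epsilon r\le L|z|+\min(1,L)|q|\le s.
\end{equation}
So $s<2D$ on $\Nz$, and (H) holds with $R_1=2D$. Finally, with $v=w+\theta z/2$,
\[
r^2=z\cdot Kz+\tfrac{\theta^2}4|z|^2+|v|^2,\qquad s\le\big(\alpha+\tfrac12+\tau\big)|z|+|v|.
\]
The Cauchy--Schwarz inequality gives $s\le Sr$, with equality when $z$ and $v$ are suitable multiples of an eigenvector for $\kappa$. Now \eqref{eq:sandwich} follows from $\eta r\le\varrho\le s$.
\end{proof}

In the original variables, the metric is
\begin{equation}\label{eq:rho}
\rho\big((x,y),(x',y')\big)=\sqrt u\;\varrho\big(\gamma(x-x')/\sqrt u,\ (y-y')/\sqrt u\big).
\end{equation}
From \eqref{eq:sandwich} and $r^2\ge z\cdot Kz+|w|^2/2$ we get
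\begin{equation}\label{eq:equiv}
\frac{\sqrt2\,\eta}{\Gamma_2}\,|(x-x',y-y')|\le\rho\big((x,y),(x',y')\big)\le\Gamma_1\big(|x-x'|+|y-y'|\big).
\end{equation}
Since $|x|+|y|\le\sqrt2\,|(x,y)|$, the second estimate in each of our three theorems follows from the first.

\subsection{The coupling}\label{sec:coupling}

Fix $\zeta\in\R^{2d}$ and a Brownian motion $B$ in $\R^d$. If $\zeta\in\Nz$ and $q\ne0$, let
\[
e=q/|q|,\qquad T=\inf\{t\ge0:|q|+\sqrt8\,e\cdot B_t=0\}.
\]
Otherwise let $e=0$ and $T=0$. By the reflection principle,
\begin{equation}\label{eq:mirror}
B'_t=B_t-2\,(e\cdot B_{t\wedge T})\,e
\end{equation}
is a Brownian motion. It is a measurable function of $(\zeta,B)$, and the direction $e$ does not change in time. With $\xi_h=\sqrt8\,e\cdot B_{h\wedge T}$ we have
\begin{equation}\label{eq:linear}
|q+\sqrt2(B_h-B'_h)|=|q|+\xi_h.
\end{equation}
By optional stopping, as $h\downarrow0$,
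\begin{equation}\label{eq:xi}
\E\xi_h=0,\qquad\E\xi_h^2=8\,\E[h\wedge T]=8h\,\mathbf 1_{\{e\ne0\}}+o(h),\qquad\E|\xi_h|^3=O(h^{3/2}).
\end{equation}

\section{Uniform in time propagation of chaos}\label{sec:chaos}

On $(\R^{2d})^N$, let $\rho_N$ be the average of $\rho$ over the $N$ components, and let $\ell_N^1$ be the average of $|x^i-x'^i|+|y^i-y'^i|$. The next result corresponds to \cite[Theorem 17]{Sc24}.

\begin{theorem}\label{thm:chaos}
Let Assumptions~\ref{ass:b} and~\ref{ass:tb} hold. Let $\bar\mu_t$ be the law of a solution of \eqref{eq:MV} with $\bar\mu_0\in\mathcal P_2$, and $\mu_t^N$ the law of a solution of \eqref{eq:particles} with $\mu_0^N\in\mathcal P_1$. Put $\sigma^2=\sup_{t\ge0}\iint|x-x'|^2\,\bar\mu_t^x(\rmd x)\bar\mu_t^x(\rmd x')$. Then $\sigma$ is bounded in terms of $\gamma,u,d,\kappa,L_K,L_g,R$ and the second moment of $\bar\mu_0$. For all $t\ge0$ and $N\ge1$,
\begin{align*}
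\W_{\rho_N}(\bar\mu_t^{\otimes N},\mu_t^N)&\le e^{-ct/2}\,\W_{\rho_N}(\bar\mu_0^{\otimes N},\mu_0^N)+\frac{2u\tilde L\sigma}{c\sqrt N},\\
\W_{\ell^1_N}(\bar\mu_t^{\otimes N},\mu_t^N)&\le Me^{-ct/2}\,\W_{\ell^1_N}(\bar\mu_0^{\otimes N},\mu_0^N)+\frac{2Mu\tilde L\sigma}{c\sqrt N}.
\end{align*}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof_chaos}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Assumption~\ref{ass:b} is in force throughout, and $\gamma=u=1$.

\subsection{One Euler step}

Fix two states $(x,y)$ and $(x',y')$ with difference $\zeta=(z,w)$. Without interaction, the difference of their drifts is
\[
F=(w,\,-w-Kz+\delta),\qquad\delta=g(x)-g(x').
\]

\begin{lemma}\label{lem:drift}
We have $\nabla(r^2)(\zeta)\cdot F\le-2\tau r(\zeta)^2+L_gR^2/4$.
\end{lemma}

\begin{proof}
Expanding the left-hand side gives
\[
\nabla(r^2)\cdot F+2\tau r^2=-(1-4\tau)\,z\cdot Kz+\tau\theta^2|z|^2-|w|^2+2w\cdot\delta+\theta z\cdot\delta.
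\]
Here $2w\cdot\delta-|w|^2\le L_g^2|z|^2$. By the definition of $\tau$, the right-hand side is at most
\[
(-\kappa/2+\tau+L_g^2)|z|^2+\theta z\cdot\delta\le\theta z\cdot\delta.
\]
If $|z|\ge R$ or $z=0$, then $z\cdot\delta\le0$. Otherwise let $x''=x'+Rz/|z|$. Then $z\cdot(g(x'')-g(x'))\le0$, and so
\[
z\cdot\delta\le z\cdot(g(x)-g(x''))\le L_g|z|(R-|z|)\le L_gR^2/4.\qedhere
\]
\end{proof}

With $B'$ as in \eqref{eq:mirror}, the difference after one Euler step of size $h$ is
\[
\zeta_h=\zeta+hF+\big(0,\sqrt2(B_h-B'_h)\big).
\]

\begin{lemma}\label{lem:step}
Assume {\rm(H)}. For $0<h\le1$, the quotient $h^{-1}(\E\varrho(\zeta_h)-\varrho(\zeta))$ is at most $C|\zeta|$, where $C$ depends neither on $h$ nor on the two states. Its upper limit as $h\downarrow0$ is at most
\begin{equation}\label{eq:G}
\G(\zeta)=\begin{cases}
f'(s)\big(\alpha|q|-(\alpha-L)|z|\big)+4f''(s)\mathbf 1_{\{q\ne0\}}&\text{if }\zeta\in\Nz,\\[2pt]
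\epsilon f'(D+\epsilon r)\big(-\tau r+L_gR^2/(8r)\big)&\text{if }\zeta\notin\Nz.
\end{cases}
\end{equation}
Here $r=r(\zeta)$ and $s=s(\zeta)$, and the last fraction is read as $0$ if $R=0$.
\end{lemma}

\begin{proof}
\textit{Case 1: $\zeta\in\Nz$.} The step replaces $z$ by $(1-h)z+hq$, and $q$ by $q+\sqrt2(B_h-B_h')+h(\delta-Kz)$. Put $p=\alpha|q|-(\alpha-L)|z|$. By \eqref{eq:linear} and $|\delta-Kz|\le L|z|$, we have $s(\zeta_h)\le s+\xi_h+hp$. Since $f$ is increasing and concave, and $s+\xi_h\ge0$,
\[
\varrho(\zeta_h)\le f(s(\zeta_h))\le f(s+\xi_h)+hp\,f'(s+\xi_h).
\]
Jensen's inequality gives $\E f(s+\xi_h)\le f(s)=\varrho(\zeta)$, so the quotient is at most $|p|$. Next, $f$ is Lipschitz and is smooth near $s$. Its second-order Taylor remainder at $s$ is therefore $O(|\xi|^3)$, uniformly in $\xi\ge-s$, and \eqref{eq:xi} yields
\[
\E f(s+\xi_h)=f(s)+4hf''(s)\mathbf 1_{\{q\ne0\}}+o(h).
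\]
Finally, $\E f'(s+\xi_h)\to f'(s)$ by bounded convergence.

\textit{Case 2: $\zeta\notin\Nz$.} Now $B'=B$ and $\varrho(\zeta)=f(D+\epsilon r)$. By concavity,
\[
\varrho(\zeta_h)-\varrho(\zeta)\le\epsilon f'(D+\epsilon r)\big(r(\zeta+hF)-r(\zeta)\big).
\]
So the quotient is at most $\epsilon r(F)\le C|\zeta|$. For $\zeta\ne0$, the bound on the limit follows from Lemma~\ref{lem:drift} and $\nabla r=\nabla(r^2)/(2r)$. The point $\zeta=0$ belongs to this case only if $R=0$, and there $F=0$.
\end{proof}

\begin{lemma}\label{lem:G}
For our choice of parameters, and under Assumption~\ref{ass:tb},
\begin{equation}\label{eq:key}
\G\le-c\varrho\qquad\text{and}\qquad\G+2\tilde L|z|\le-\tfrac c2\varrho.
\end{equation}
\end{lemma}

\begin{proof}
We show that $\G\le-\tau\eta r/2$. This suffices, because $\varrho\le Sr$ and $2\tilde L|z|\le\tau\eta\sqrt\kappa\,|z|/4\le\tau\eta r/4$. For $R=0$ we have $\G=-\tau r$. Let $R>0$.

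On $\Nz$ we have $4f''(s)=-2Lsf'(s)\le-2L|q|f'(s)$. Whether or not $q=0$, it follows that
\[
\G\le-\tfrac L2f'(s)\big(|z|+|q|\big)\le-\epsilon f'(s)\,r\le-\eta r,
\]
where we used \eqref{eq:eps}. Off $\Nz$ we have $Sr\ge s\ge D$, that is, $L_gR^2\le4\tau r^2$. Hence $\G\le-\tau\eta r/2$.
\end{proof}

\subsection{The derivative of the Wasserstein distance}

Let $\beta,\beta':[0,\infty)\times\R^{Nd}\to\R^{Nd}$ be continuous, and Lipschitz in space uniformly in time. Let $\mu_t$ be the law of a solution of
\begin{equation}\label{eq:system}
\rmd X^i_t=Y^i_t\,\rmd t,\qquad\rmd Y^i_t=\big(b(X^i_t)+\beta^i(t,X_t)-Y^i_t\big)\rmd t+\sqrt2\,\rmd B^i_t,\qquad1\le i\le N,
\end{equation}
with $\mu_0\in\mathcal P_1$. Define $\nu_t$ in the same way from $\beta'$.

\begin{proposition}\label{prop:dini}
Assume {\rm(H)}. The function $\Delta(t)=\W_{\rho_N}(\mu_t,\nu_t)$ is continuous. Fix $t\ge0$, let $U=(X,Y)$ and $U'=(X',Y')$ be an optimal coupling of $\mu_t$ and $\nu_t$, and put $\zeta^i=U^i-U'^i$. Then
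\[
\frac{\rmd^+}{\rmd t}\Delta(t)\le\frac1N\sum_{i=1}^N\E\Big[\G(\zeta^i)+|\beta^i(t,X)-\beta'^i(t,X')|\Big].
\]
\end{proposition}

\begin{proof}
By dominated convergence, a solution of \eqref{eq:system} and its drift are continuous in $L^1$ as functions of time. Hence $\Delta$ is continuous, and the solution at time $t+h$ differs by $o(h)$ in $L^1$ from one Euler step started at time $t$. So, up to an error $o(h)$, $\Delta(t+h)$ is bounded by the cost of any coupling of the Euler steps started from $\mu_t$ and $\nu_t$.

Take independent Brownian motions $B^1,\dots,B^N$, independent of $(U,U')$, and build $B'^i$ from $(\zeta^i,B^i)$ by \eqref{eq:mirror}. Given $(U,U')$, the $B'^i$ are again independent Brownian motions. The Euler steps from $U$ with $B$ and from $U'$ with $B'$ therefore form such a coupling. Their $i$-th components differ by $\zeta^i_h+\big(0,h\beta^i(t,X)-h\beta'^i(t,X')\big)$. By Lemma~\ref{lem:metric} and optimality,
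\[
\frac{\Delta(t+h)-\Delta(t)}h\le\frac1N\sum_{i=1}^N\E\Big[\frac{\E[\varrho(\zeta^i_h)\mid U,U']-\varrho(\zeta^i)}h+|\beta^i(t,X)-\beta'^i(t,X')|\Big]+o(1).
\]
By Lemma~\ref{lem:step}, the inner quotient is at most the integrable variable $C|\zeta^i|$, and its upper limit is at most $\G(\zeta^i)$. Fatou's lemma concludes the proof.
\end{proof}

Recall that a continuous function is non-increasing if its upper right Dini derivative is everywhere non-positive. Applying this to $e^{kt}(\Delta(t)-A/k)$, with $k>0$ and $A\ge0$, shows that
\begin{equation}\label{eq:gronwall}
\frac{\rmd^+}{\rmd t}\Delta\le-k\Delta+A\ \text{ on }[0,\infty)\qquad\text{implies}\qquad\Delta(t)\le e^{-kt}\Delta(0)+A/k.
\end{equation}

\subsection{Proofs for Sections~\ref{sec:classical} and~\ref{sec:nonlinear}}\label{sec:proof_contr}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Take $N=1$ and $\beta=\beta'=0$. Proposition~\ref{prop:dini} and \eqref{eq:key} give $\rmd^+\Delta/\rmd t\le-c\Delta$. Now apply \eqref{eq:gronwall} and \eqref{eq:equiv}.
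\end{proof}

The following bound is needed only for the second moment of $\bar\mu_\infty$ and for Theorem~\ref{thm:chaos}.

\begin{lemma}\label{lem:variance}
Let Assumption~\ref{ass:tb} hold, and let $(Z_t,W_t)$ be the difference of two independent solutions of \eqref{eq:MV} with the same initial law in $\mathcal P_2$. Then, for all $t\ge0$,
\[
\kappa\,\E|Z_t|^2+\tfrac12\E|W_t|^2\le\E r(Z_t,W_t)^2\le\E r(Z_0,W_0)^2+(4d+L_gR^2/4)/\tau.
\]
\end{lemma}

\begin{proof}
The two solutions have the same law, so their interaction forces differ by at most $\tilde L|Z_t|\le\tau r/8$. Also $|\nabla_w(r^2)|=|\theta z+2w|\le2r$. It\^o's formula for the quadratic form $r^2$ and Lemma~\ref{lem:drift} give
\[
\frac{\rmd}{\rmd t}\E r^2\le-\tau\,\E r^2+L_gR^2/4+4d,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Take $N=1$ and $\beta(t,x)=\int\tilde b(x,\cdot)\,\rmd\bar\mu_t^x$, and define $\beta'$ likewise from $\bar\nu_t$. The pair $(X,X')$ in Proposition~\ref{prop:dini} couples $\bar\mu_t^x$ and $\bar\nu_t^x$. With $Z=X-X'$, this gives
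\[
|\beta(t,X)-\beta'(t,X')|\le\tilde L\big(|Z|+\E|Z|\big).
\]
By \eqref{eq:key},
\[
\frac{\rmd^+}{\rmd t}\Delta\le\E\big[\G(\zeta)+2\tilde L|Z|\big]\le-\frac c2\Delta,
\]
and both estimates follow from \eqref{eq:gronwall} and \eqref{eq:equiv}.

The maps $P_t:\bar\mu_0\mapsto\bar\mu_t$ form a semigroup on the complete space $(\mathcal P_1,\W_\rho)$. The strict contraction $P_1$ has a unique fixed point $\bar\mu_\infty$. Each $P_t\bar\mu_\infty$ is also fixed by $P_1$, so $\bar\mu_\infty$ is invariant. Convergence follows by taking $\bar\nu_0=\bar\mu_\infty$. By Lemma~\ref{lem:variance}, the laws $P_t\delta_0$ have bounded variance, so their limit $\bar\mu_\infty$ lies in $\mathcal P_2$.
\end{proof}

\subsection{Proof for Section~\ref{sec:chaos}}\label{sec:proof_chaos}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Lemma~\ref{lem:variance} bounds $\sigma$. Apply Proposition~\ref{prop:dini} with
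\[
\beta^i(t,x)=\int\tilde b(x^i,\cdot)\,\rmd\bar\mu_t^x,\qquad\beta'^i(t,x)=\frac1N\sum_{j=1}^N\tilde b(x^i,x^j),
\]
so that $\mu_t=\bar\mu_t^{\otimes N}$ and $\nu_t=\mu_t^N$. Put $Z^i=X^i-X'^i$ and $A_{ij}=\beta^i(t,X)-\tilde b(X^i,X^j)$. Then
\[
|\beta^i(t,X)-\beta'^i(t,X')|\le\Big|\frac1N\sum_jA_{ij}\Big|+\tilde L|Z^i|+\frac{\tilde L}N\sum_j|Z^j|.
\]
The $X^j$ are independent with law $\bar\mu_t^x$. For $j\ne i$, the variable $A_{ij}$ is thus centred given $(X^k)_{k\ne j}$. Hence $A_{i1},\dots,A_{iN}$ are orthogonal in $L^2$. By Jensen's inequality, $\E|A_{ij}|^2\le\tilde L^2\sigma^2$ for every $j$, including $j=i$. So the first term on the right has expectation at most $\tilde L\sigma/\sqrt N$. Averaging over $i$ and using \eqref{eq:key}, we obtain
\[
\frac{\rmd^+}{\rmd t}\Delta\le-\frac c2\Delta+\frac{\tilde L\sigma}{\sqrt N}.
\]
Apply \eqref{eq:gronwall}, return to the original variables, and use \eqref{eq:equiv}.
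\end{proof}

\appendix
\section{The constants and the metric of Schuh's theorem}\label{app}

We first write the definitions of \cite{Sc24} for $\gamma=u=1$. The change of variables only multiplies her metric by a constant. For $R=0$, her metric is $r$ and her exponent is $\Lambda=0$. For $R>0$, her metric $\varrho_*$ is \eqref{eq:varrho} with the parameters
\begin{gather*}
s_*=2L|z|+|q|,\qquad\epsilon_*=\tfrac12\min\Big(1,\,2L,\,\frac{4L}{3\sqrt{L_K}}\Big),\qquad\mathcal R=\frac{8+L_gR^2}\tau,\\
D_*=\sup\{s_*-\epsilon_*r:r^2\le\mathcal R\},\qquad R_1=\sup\{s_*:s_*-\epsilon_*r\le D_*\},\qquad\Lambda=LR_1^2/4,
\end{gather*}
and with $f_*(t)=\int_0^t\phi\psi$, where
\[
\phi(t)=e^{-L(t\wedge R_1)^2/4},\qquad\Phi(t)=\int_0^t\phi,\qquad\psi(t)=1-\frac{\hat c}2\int_0^{t\wedge R_1}\frac\Phi\phi,\qquad\frac1{\hat c}=\int_0^{R_1}\frac\Phi\phi.
\]
Put $m=\min(1,2L)$ and $\lambda=\tau me^{-\Lambda}/12$. Her classical rate is a minimum of several terms, one of which is $\lambda$, and her nonlinear rate is half of it. Her condition on the interaction includes $\tilde L\le\lambda\sqrt\kappa$. Her prefactor is $M_1=3\Gamma_1\Gamma_2e^\Lambda/(2m)$, where $\Gamma_1,\Gamma_2$ are evaluated in the original variables. The next proposition therefore recovers her contraction estimates exactly as she states them.

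\begin{proposition}\label{prop:compare}
Let Assumption~\ref{ass:b} hold and let $\tilde b$ be $\tilde L$-Lipschitz with $\tilde L\le\lambda\sqrt\kappa$.
\begin{itemize}
\item[(i)] Assumption~\ref{ass:tb} holds, $c\ge4\lambda$ and $M\le M_1$.
\item[(ii)] The first estimates of Theorems~\ref{thm:classical}, \ref{thm:nonlinear} and~\ref{thm:chaos} remain true with $\varrho_*$ in place of $\varrho$ and $\lambda$ in place of $c$.
\end{itemize}
\end{proposition}

\begin{proof}
The three claims in (i) follow from
\begin{equation}\label{eq:compare}
\eta\ge\tfrac23Sme^{-\Lambda}.
\end{equation}
For $R=0$ this is clear, and (ii) follows as well because $\varrho_*=\varrho$. Let $R>0$.

By \eqref{eq:rq}, $\epsilon_*r\le\frac53L|z|+\frac12|q|\le\frac56s_*$, so $R_1$ is finite. Let $S_*=\max s_*/r$. Since $s_*\ge s$, Lemma~\ref{lem:metric} and its proof give $S_*\ge S\ge1$. By homogeneity,
\[
D_*=(S_*-\epsilon_*)\sqrt{\mathcal R},\qquad R_1\ge S_*\sqrt{\mathcal R}.
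\]
As $\tau\le L/2$, we get $\Lambda\ge\Lambda_0+2LS^2/\tau\ge\Lambda_0+4S$. Hence $e^{-\Lambda_0}\ge4Se^{-\Lambda}$. Together with $L/(1+L)\ge m/3$, this proves \eqref{eq:compare}.

For (ii), note that the parameters of $\varrho_*$ satisfy (H), with $f_*'\ge e^{-\Lambda}/2$. It remains to check \eqref{eq:key} for the corresponding function $\G$, with $\lambda$ in place of $c$. We use $m\le\sqrt{2L}$, which gives $m\sqrt\kappa\le2L$ and $\epsilon_*\ge4m/9$.

\textit{Case 1: $\zeta\in\Nz$.} On $[0,R_1)$ we have $4f_*''+2Ltf_*'=-2\hat c\Phi\le-2\hat cf_*$. Moreover, $\Phi(t)\le t$ gives $2\hat c\ge Le^{-\Lambda}$. So if $q\ne0$, then $-\G\ge Le^{-\Lambda}(\varrho_*+|z|/2)$. If $q=0$, then $-\G\ge Le^{-\Lambda}|z|/2$ and $\varrho_*\le2L|z|$. In both cases, since $\lambda\le me^{-\Lambda}/96$,
\[
-\G\ge e^{-\Lambda}\big(m\varrho_*/8+L|z|/4\big)\ge\lambda\varrho_*+2\lambda\sqrt\kappa\,|z|\ge\lambda\varrho_*+2\tilde L|z|.
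\]

\textit{Case 2: $\zeta\notin\Nz$.} Here $r^2\ge\mathcal R\ge L_gR^2/\tau$, so
\[
-\G\ge\tfrac7{16}\tau\epsilon_*e^{-\Lambda}r\ge\tfrac73\lambda r.
\]
Concavity, $f_*(R_1)\le\sqrt{\pi/L}$ and $L\mathcal R\ge16$ give
\[
\varrho_*\le f_*(S_*r)\le f_*\big(S_*\sqrt{\mathcal R}\big)\,r/\sqrt{\mathcal R}\le r/2.
\]
Also $2\tilde L|z|\le2\lambda r$. Both inequalities in \eqref{eq:key} follow, because $\frac12\le\frac73$ and $\frac14+2\le\frac73$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ18} A.~Alfonsi, J.~Corbetta and B.~Jourdain. Evolution of the Wasserstein distance between the marginals of two Markov processes. \emph{Bernoulli} 24 (2018). arXiv:1606.02994.

\bibitem{BGM10} F.~Bolley, A.~Guillin and F.~Malrieu. Trend to equilibrium and particle approximation for a weakly selfconsistent Vlasov--Fokker--Planck equation. \emph{M2AN Math. Model. Numer. Anal.} 44 (2010), 867--884.

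\bibitem{DEGZ20} A.~Durmus, A.~Eberle, A.~Guillin and R.~Zimmer. An elementary approach to uniform in time propagation of chaos. \emph{Proc. Amer. Math. Soc.} 148 (2020), 5387--5398.

\bibitem{Eb16} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166 (2016), 851--886.

\bibitem{EGZ19} A.~Eberle, A.~Guillin and R.~Zimmer. Couplings and quantitative contraction rates for Langevin dynamics. \emph{Ann. Probab.} 47 (2019), 1982--2010.

\bibitem{EM19} A.~Eberle and M.~B.~Majka. Quantitative contraction rates for Markov chains on general state spaces. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{FP26} N.~Forcillo and A.~Porretta. Long-time contractivity estimates for kinetic Kolmogorov--Fokker--Planck equations. \emph{Math. Ann.} 395 (2026), article 47. arXiv:2510.11901.

\bibitem{GLM22} A.~Guillin, P.~Le~Bris and P.~Monmarch\'e. Convergence rates for the Vlasov--Fokker--Planck equation and uniform in time propagation of chaos in non convex cases. \emph{Electron. J. Probab.} 27 (2022).

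\bibitem{KRTY20} A.~Kazeykina, Z.~Ren, X.~Tan and J.~Yang. Ergodicity of the underdamped mean-field Langevin dynamics. arXiv:2007.14660.

\bibitem{LR86} T.~Lindvall and L.~C.~G.~Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} 14 (1986), 860--872.

\bibitem{LWZ24} Y.~Liu, J.~Wang and M.~Zhang. Exponential contractivity and propagation of chaos for Langevin dynamics of McKean--Vlasov type with L\'evy noises. arXiv:2402.11851.

\bibitem{Me96} S.~M\'el\'eard. Asymptotic behaviour of some interacting particle systems; McKean--Vlasov and Boltzmann models. In \emph{Lecture Notes in Math.} 1627, Springer, 1996, 42--95.

\bibitem{MW23} P.~Monmarch\'e and S.~Wang. Logarithmic Sobolev inequalities for non-equilibrium steady states. arXiv:2309.07858.

\bibitem{Ol09} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256 (2009), 810--864.

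\bibitem{Sc24} K.~Schuh. Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024), 753--789. Theorem numbers and constants refer to the preprint arXiv:2206.03082 (June 2022).

\bibitem{SW24} K.~Schuh and P.~A.~Whalley. Convergence of kinetic Langevin samplers for non-convex potentials. arXiv:2405.09992.

\bibitem{Sz91} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464, Springer, 1991, 165--251.

\bibitem{Vi09a} C.~Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem{Vi09b} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
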